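\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\ep}{Erd\H{o}s--P\'osa }

\begin{document}

\title[A short proof of the Erd\H{o}s--P\'osa theorem for $A$-paths]
{A short proof of the Erd\H{o}s--P\'osa theorem for $A$-paths in unoriented group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finite abelian group and let $\Lambda\subseteq\G$. Kwon and Yoo proved that the $A$-paths with length in $\Lambda$ have the half-integral \ep property, and they determined the sets $\Lambda$ for which the full property holds. We give a short proof of both statements. Besides the theorems of Menger and Ramsey, it uses only the tangle version of the grid theorem and Wollan's theorem on nonzero $A$-paths.
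\end{abstract}
\maketitle

\section{Introduction}

A \emph{hitting set} for a family $\mathcal F$ in a graph $G$ is a vertex set meeting all members of $\mathcal F$ in $G$. The family has the \emph{\ep property} if, for some function $f$ and all $k$, every graph without $k$ vertex-disjoint members of $\mathcal F$ has a hitting set of size at most $f(k)$. The \emph{half-integral} \ep property asks only for a \emph{half-integral packing}, that is, for $k$ members that cover no vertex more than twice. Cycles have the first property \cite{EP}, while odd cycles have only the second \cite{Reed}.

An \emph{$A$-path} is a nontrivial path that meets the vertex set $A$ exactly in its two ends. The \ep property of $A$-paths goes back to Gallai \cite{Gallai}. It survives some constraints on the length and is destroyed by others \cite{BHJ,BU,TYpaths,Wollan}. Chekan et al.~\cite{Chekan} obtained a half-integral theorem for odd paths between two vertex sets. Kwon and Yoo \cite{KY} then settled all constraints given by a finite abelian group.

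To state their result, let $\G$ be a finite abelian group and let $\Lambda\subseteq\G$. In an (unoriented) \emph{$\G$-labelled graph} $(G,\g)$, each edge $e$ carries a label $\g(e)\in\G$. The \emph{length} $\g(P)$ of a path $P$ is the sum of its labels. An $A$-path is \emph{allowable} if its length lies in $\Lambda$. The \emph{\ep condition} on $\Lambda$ requires the following for all $a,b,c\in\G$.
\begin{enumerate}[label=(EP\arabic*)]
\item\label{ep1} If $a+b+c\in\Lambda$ and $a+b\notin\Lambda$, then $\Lambda$ meets $2a+\gen c$ or $2b+\gen c$.
\item\label{ep2} If $2a+b+c\in\Lambda$, then $\Lambda$ meets $2a+\gen b$ or $2a+\gen c$.
\end{enumerate}

\begin{theorem}[Kwon and Yoo \cite{KY}]\label{thm:main}
For every finite abelian group $\G$ and every $\Lambda\subseteq\G$, the allowable $A$-paths
\begin{enumerate}
\item have the half-integral \ep property, and
\item have the \ep property exactly when $\Lambda$ satisfies the \ep condition.
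\end{enumerate}
\end{theorem}

We give a new proof of Theorem \ref{thm:main}. As in \cite{KY}, the bound on the hitting set is a computable function of $k$ and $|\G|$.

\subsection{Relation to earlier work}
The proof in \cite{KY} builds on four earlier papers. It uses labelled $3$-blocks and shifting from \cite{TYcycles}, a lemma linking $A$ to a wall by paths of given length from \cite{TYpaths}, and the machinery of \cite{GHKKO,GHKOY} for finding, sorting, combining and routing the handles of a wall. We need none of these. We quote two results, Theorems \ref{thm:wollan} and \ref{thm:grid}, both of which are also used in \cite{KY}.

The overall aim is still that of Kwon and Yoo: a piece of wall, handles whose lengths generate a subgroup, and paths from $A$ whose lengths lie in suitable cosets. Three changes shorten the argument.
\begin{itemize}
\item All packing and covering is done for an arbitrary vertex set, with no wall present (Lemma \ref{lem:duality}).
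\item This is applied to many pieces of one wall, each time with the interior of the piece deleted, so the paths it finds attach to the piece from outside. Comparing five pieces shows that one of them suffices.
\item The final paths are assembled by joining neighbouring ends greedily, so the handles never have to be sorted.
\end{itemize}
Accordingly, our structure theorem does not put the handles into the normal form of \cite[Theorem 3.4]{KY}. That form is not needed for Theorem \ref{thm:main}, and we do not reprove it.

Several ingredients have known sources. The examples in Proposition \ref{prop:necessary} are those of \cite{KY}, slightly redrawn, and the tangle in Section \ref{sec:proof} is that of Bruhn and Ulmer \cite[Lemma 8]{BU}. Making the lengths in a wall uniform is an idea of Thomassen \cite{Thomassen}. Rerouting by minimizing the number of edges outside a fixed subgraph is standard, and our Lemma \ref{lem:reroute} generalizes arguments such as \cite[Lemma 4.4]{KY}. Bruhn, Joos and Ulmer \cite{BJU} use such rerouting, and also delete the interior of a subwall, to connect vertex sets to walls in unlabelled graphs. Lemmas \ref{lem:fan} and \ref{lem:legs} are wall-free counterparts of results of Thomas and Yoo \cite{TYcycles,TYpaths}. The proof of the latter was suggested by Marx's important separators \cite{Marx}.

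\subsection{Paper outline}
Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:obstructions} states the structure theorem and derives Theorem \ref{thm:main} from it. Section \ref{sec:lemmas} contains four lemmas, from which the structure theorem is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges. We fix $\G$ and $\Lambda$ and put $n=|\G|$. Every graph $G$ comes with a labelling $\g$ and a vertex set $A$, which its subgraphs inherit. We write $[m]=\{1,\dots,m\}$, and $xPy$ is the subpath of $P$ between $x$ and $y$. A \emph{linkage} is a set of pairwise vertex-disjoint paths.

\subsection{Group-labelled graphs}
Let $T\subseteq V(G)\setminus A$. A \emph{handle on $T$} is a nontrivial path in $G-A$ with both ends in $T$. A \emph{leg to $T$} is a path whose first vertex is its only vertex in $A$ and whose last vertex is in $T$. Handles and legs may have internal vertices in $T$. For a subgroup $H$ of $\G$, we call $T$ \emph{$H$-balanced} if every handle on $T$ has length in $H$. After deleting vertices we keep the name $T$ for what remains of $T$.

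\begin{theorem}[Wollan {\cite[Theorem 1.1]{Wollan}}]\label{thm:wollan}
Let $T$ be a vertex set in a graph labelled by an abelian group, and let $m\ge1$. Then there are $m$ disjoint $T$-paths of nonzero length, or fewer than $50m^4$ vertices meet all such paths.
\end{theorem}

We apply this to $G-A$ with labels in a quotient $\G/K$. A handle with length outside $K$ contains a $T$-path with length outside $K$. So either there are $m$ disjoint handles with lengths outside $K$, or deleting fewer than $50m^4$ vertices makes $T$ $K$-balanced.

\subsection{Meshes}
A \emph{mesh} consists of a sequence of disjoint paths $R_i$ (the \emph{rows}) and a sequence of disjoint paths $C_c$ (the \emph{columns}) such that each $R_i\cap C_c$ is a nonempty path, each row traverses the columns in order, and each column traverses the rows in order. The rows and columns of a wall form a mesh, and omitting rows or columns from a mesh leaves a mesh. Let $w_{i,c}$ and $w'_{i,c}$ be the first and the last vertex of $C_c$ on $R_i$.

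A mesh has \emph{depth $r$} if its rows are $R_{-r},\dots,R_r$. Its \emph{terminals} are then the vertices $w_c:=w_{0,c}$, ordered by $c$. For $c\ne d$, the \emph{link} of $w_c$ and $w_d$ at \emph{level} $i\neq0$ is the path
\[
w_cC_cw_{i,c}R_iw_{i,d}C_dw_d\quad\text{if }i>0,\qquad\qquad
w_cC_cw'_{i,c}R_iw'_{i,d}C_dw_d\quad\text{if }i<0.
\]
The definitions immediately give the following.
\begin{enumerate}[label=(L)]
\item\label{links} If $c<d$ and $0<i<i'$, then the link of $w_c$ and $w_d$ at level $i$ is disjoint from every link at level $i'$ that has no end among $w_c,\dots,w_d$.
\end{enumerate}
The mesh is \emph{regular} if all links at positive levels have length $0$ and all links at negative levels have the same length.

\begin{lemma}\label{lem:regular}
For all $r$ and $q$ there is $p$ such that every labelled mesh with $p$ rows and $p$ columns has $2r+1$ rows and $q$ columns that form a regular mesh of depth $r$.
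\end{lemma}
\begin{proof}
Colour the pair $(i,c)$ by the four lengths of the initial segments of $R_i$ and of $C_c$ that end at $w_{i,c}$ and at $w'_{i,c}$. By the bipartite Ramsey theorem, for large $p$ the colour is constant on some $2r+1$ rows and $q$ columns. In the mesh they form, the three parts of a link at a positive level have length $0$. At negative levels the row part has length $0$, and all column parts have the same length.
\end{proof}

Take $r\geq2$ consecutive columns of a regular mesh of depth $r$. Let $T$ be the set of their terminals, and let $U$ be the union of all links at positive levels with both ends in $T$. We call $(U,T)$ a \emph{box}. The graph $U$ is connected, and the vertices of $T$ have degree $1$ in it. Disjoint sets of consecutive columns give disjoint boxes.

\subsection{Tangles}
A \emph{separation} of $G$ is a pair $(X,Y)$ of vertex sets with $G[X]\cup G[Y]=G$, and its \emph{order} is $|X\cap Y|$. A \emph{tangle of order $\theta$} is a set $\mct$ that consists of exactly one of $(X,Y)$ and $(Y,X)$ for each separation of order less than $\theta$, and has no three members $(X_i,Y_i)$ with $G[X_1]\cup G[X_2]\cup G[X_3]=G$. A tangle of large order dominates a large wall. In terms of the rows and columns of that wall, this reads as follows.

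\begin{theorem}[Robertson, Seymour and Thomas {\cite[(2.3)]{RST}}]\label{thm:grid}
For every $p\geq 3$ there is $\theta\ge p$ with the following property. If $\mct$ is a tangle of order $\theta$ in a graph, then the graph contains a mesh with $p$ rows and $p$ columns such that, for each $(X,Y)\in\mct$ of order less than $p$, every column avoiding $X\cap Y$ lies in $Y\setminus X$.
\end{theorem}

\section{Obstructions}\label{sec:obstructions}

A \emph{$t$-ribboned box} in $G$ consists of
\begin{itemize}
\item a box $(U,T)$ in $G-A$,
\item elements $a,b\in\G$ and a set $D\subseteq\G$ such that $a+b+\gen D$ meets $\Lambda$, and
\item a linkage, meeting $U$ only in ends of its paths, that consists of $t$ legs to $T$ of length $x$ for each $x\in\{a,b\}$ and $t$ handles on $T$ of length $g$ for each $g\in D$.
\end{itemize}

\begin{theorem}\label{thm:structure}
For every $t\geq1$ there is a function $f$, depending only on $n$ and $t$, such that for every $k\geq1$, every labelled graph contains $k$ disjoint allowable $A$-paths, a hitting set of size at most $f(k)$ for the allowable $A$-paths, or a $t$-ribboned box.
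\end{theorem}

We postpone the proof and first deduce Theorem \ref{thm:main}.

\begin{proposition}\label{prop:necessary}
If $\Lambda$ violates \ref{ep1} or \ref{ep2}, then the allowable $A$-paths do not have the \ep property.
\end{proposition}
\begin{proof}
Let $a,b,c$ witness the violation, and take a square grid with $2h+4$ rows. Label the edges of the top row by $c$. At the left end of each row other than the top and bottom rows, attach a pendant vertex of $A$ by an edge labelled $a$. For \ref{ep1}, also attach pendant vertices of $A$ at the right ends of these rows by edges labelled $b$. For \ref{ep2}, instead label the edges of the bottom row by $b$. All other labels are $0$.

Any $h$ vertices miss two consecutive columns, and two inner rows together with their pendant vertices. These span an $A$-path of length $a+b+c$ in the first graph and one of length $2a+b+c$ in the second. So there is no hitting set of size $h$.

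On the other hand, no two allowable paths are disjoint, because two paths whose ends alternate on the boundary of the grid must meet. In the first graph, each allowable path joins the left side to the right side and visits the top row. Of two such paths, the one with the lower left end must cross the other to reach the top. In the second graph, each allowable path has a subpath from the top row to the bottom row. Of two such paths, the one whose subpath starts further right must cross the other to reach the left side.
\end{proof}

\begin{lemma}\label{lem:algebra}
Suppose that $\Lambda$ satisfies the \ep condition, that $a+b+\gen D$ meets $\Lambda$, and that $a+b\notin\Lambda$. Then $2x+\gen g$ meets $\Lambda$ for some $x\in\{a,b\}$ and $g\in D$.
\end{lemma}
\begin{proof}
Clearly $D\ne\emptyset$. By \ref{ep1}, there is $x\in\{a,b\}$ such that $2x+\gen D$ meets $\Lambda$. Let $E$ be the set of all $g\in\G$ for which $2x+\gen g$ avoids $\Lambda$. If $g,g'\in E$, then \ref{ep2} shows that $2x+ig+ig'\notin\Lambda$ for every integer $i$, so $g+g'\in E$. As $\G$ is finite, $D\subseteq E$ would give $\gen D\subseteq E$, which is false.
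\end{proof}

\begin{proposition}\label{prop:routing}
Let $t=5kn$. A $t$-ribboned box contains a half-integral packing of $k$ allowable $A$-paths. If $\Lambda$ satisfies the \ep condition, then it contains $k$ disjoint allowable $A$-paths.
\end{proposition}
\begin{proof}
We start with some of the legs and handles, which we call \emph{strands}. A terminal is \emph{live} if it is an end of a current strand. Two live terminals are \emph{consecutive} if no live terminal lies between them. If they belong to different strands, we may \emph{join} these strands by adding the link of the two terminals at the smallest unused positive level. We may also discard strands. By \ref{links}, the strands remain disjoint paths, and their lengths add when they are joined. Each join uses up two terminals, so we never run out of levels. We repeatedly use that if the live terminals are split into two nonempty classes, then some consecutive pair has a member in each class.

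For the first statement, choose integers $0\le n_g<n$ with $a+b+\sum_{g\in D}n_gg\in\Lambda$. Form $k$ disjoint batches, each consisting of a leg of length $a$, another leg of length $b$, and $n_g$ handles of length $g$ for each $g\in D$. Treat each batch on its own, never reusing a level. While some strand has both ends in $T$, join it to another strand. When only two legs remain, join them. Each batch thus yields an allowable $A$-path. A vertex outside $U$ lies on at most one of these paths. Each row and each column of the box serves at most one batch, so a vertex of $U$ lies on at most two.

Now let $\Lambda$ satisfy the \ep condition. If $a+b\in\Lambda$, start with $k$ legs of length $a$ and $k$ further legs of length $b$, and repeatedly join a leg of the first kind to one of the second. Otherwise, Lemma \ref{lem:algebra} gives $x\in\{a,b\}$, $g\in D$ and $d\in[n]$ with $2x+dg\in\Lambda$. Start with $2k$ legs of length $x$ and all $t$ handles of length $g$. We first build $k$ \emph{complete} strands, each made from exactly $d$ handles.

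Call a handle \emph{fresh} until it is used. The ends of the legs and of the complete strands cut the sequence of terminals into \emph{gaps}. A gap is \emph{active} if it contains an end of a fresh handle. In each round we take a fresh handle and keep joining fresh handles to it, until it is complete or no further one can be joined. In the first case, the number of active gaps grows by at most two. In the second case we discard the strand. A gap containing one of its ends was active before the round and is no longer active, so the number of active gaps drops. Initially there are at most $2k+1$ active gaps, so at most $4k-1$ rounds fail before the $k$th succeeds. Hence we need fewer than $5k$ rounds, and $t\geq5kd$ handles suffice.

Discard the remaining fresh handles. There are now $2k$ live ends of legs and $2k$ live ends of complete strands. Repeatedly joining an end of the first kind to one of the second gives $k$ disjoint $A$-paths of length $2x+dg$.
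\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:structure} with $t=5kn$, followed by Proposition \ref{prop:routing}. This proves (1) and the sufficiency in (2). The necessity is Proposition \ref{prop:necessary}.
\end{proof}

\section{Proof outline and lemmas}\label{sec:lemmas}

The goal of this section is Lemma \ref{lem:duality}. It finds, for any set $T$, a large linkage of handles and legs whose lengths account for all handles and legs that avoid some small vertex set. In Section \ref{sec:proof} we apply it to the terminals of many boxes. We then cut an allowable path into two legs and reroute them to miss one of the boxes, which shows that this box is ribboned.

Throughout this section $T\subseteq V(G)\setminus A$, and handles and legs refer to $T$ unless stated otherwise. Two paths are \emph{congruent} if their lengths agree modulo the subgroup under discussion.

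\begin{lemma}\label{lem:reroute}
Let $K$ be a subgroup of $\G$, and let $\mcj$ be a set of disjoint connected subgraphs of $G-A$, each meeting $T$.
\begin{enumerate}
\item\label{rr1} If there are $m$ disjoint handles with lengths outside $K$, then they can be chosen so that their union meets at most $3m$ members of $\mcj$.
\item\label{rr2} Let $T$ be $K$-balanced. Consider $m$ disjoint paths that end in $T$ and avoid $A$, except possibly in their first vertices. They can be replaced by $m$ such paths, with the same first vertices and the same lengths modulo $K$, whose union meets at most $2m$ members of $\mcj$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge \emph{costly} if it lies in no member of $\mcj$. In either case, choose the $m$ paths with as few costly edges as possible, and suppose that the bound fails. In each member of $\mcj$ that meets the paths, take a shortest path from $T$ to their union. Then one of the $m$ paths, say $P$ from $u$ to $v\in T$, receives three of these connecting paths $L_1,L_2,L_3$, at vertices $x_1,x_2,x_3$ in this order. In case \eqref{rr1} we may assume that it receives a fourth at a vertex $x_0$ before $x_1$. Between any two of the $x_i$, the path $P$ has a costly edge. Put
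\[
Q=uPx_2\cup L_2,\qquad Q'=L_1\cup x_1Px_2\cup L_2,\qquad Q''=L_1\cup x_1Pv.
\]
These paths avoid the other $m-1$ paths. Both $Q$ and $Q'$ have fewer costly edges than $P$, and in case \eqref{rr1} so does $Q''$. The handles $Q'$ and $Q''$ therefore have lengths in $K$, by minimality in case \eqref{rr1} and by hypothesis in case \eqref{rr2}. Hence
\[
\g(Q)-\g(P)=\g(L_2)-\g(x_2Pv)=\g(Q')-\g(Q'')\in K.
\]
So $Q$ can replace $P$, contrary to minimality.
\end{proof}

A \emph{fan} from a vertex $v\notin A\cup T$ to $T$ consists of three paths in $G-A$ from $v$ to $T$ that are disjoint apart from $v$.

\begin{lemma}\label{lem:fan}
Let $T$ be $H$-balanced, and let $v$ have a fan to $T$. Then all paths in $G-A$ from $v$ to $T$ are congruent modulo $H$. If one of them has length in $H$, then $T\cup\{v\}$ is $H$-balanced, and every leg to $T\cup\{v\}$ is congruent to a leg to $T$.
\end{lemma}
\begin{proof}
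Let $F_1,F_2,F_3$ be the fan, and put $\mcj=\{F_1-v,F_2-v,F_3-v\}$. Any two of the $F_i$ form a handle, so all three are congruent. By Lemma \ref{lem:reroute}\eqref{rr2}, each path in $G-A$ from $v$ to $T$ is congruent to one that avoids some $F_i-v$, and hence forms a handle with $F_i$. Its length is therefore $-\g(F_1)$ modulo $H$.

If this common length is $0$ modulo $H$, then $T\cup\{v\}$ is $H$-balanced. By Lemma \ref{lem:reroute}\eqref{rr2} for $T\cup\{v\}$, each leg to $T\cup\{v\}$ is congruent to one that avoids some $F_i-v$. If the new leg ends at $v$, extend it by $F_i$.
\end{proof}

\begin{lemma}\label{lem:legs}
Let $T$ be $H$-balanced, let $a\in\G$ and let $m\ge1$. Then there are $m$ disjoint legs with lengths in $a+H$, or at most $3m^2$ vertices meet all such legs.
\end{lemma}
\begin{proof}
In this proof, paths other than legs are taken in $G-A$. Call a vertex of $G-A$ \emph{rigid} if all paths from it to $T$ are congruent modulo $H$. The vertices of $T$ are rigid, and by Lemma \ref{lem:fan} so is every vertex with a fan. For a leg $Q$, let $x(Q)$ be its first rigid vertex. The \emph{head} of $Q$ is the set of internal vertices of $Q$ before $x(Q)$. Then:
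\begin{enumerate}[label=(\alph*)]
\item\label{ha} every leg that agrees with $Q$ up to $x(Q)$ is congruent to $Q$;
\item\label{hb} among any disjoint paths ending in $T$, at most two meet the head of $Q$.
\end{enumerate}
For \ref{hb}, suppose that three do, and consider the last vertex of each in the head. The middle one of these vertices along $Q$ has a fan, although it is not rigid.

Let $Q^*$ be the shortest initial segment of $Q-A$ from which there are $3m$ disjoint paths to $T$. If there is no such segment, let $Q^*=Q-A$. By \ref{hb}, $Q^*$ contains $x(Q)$. Apply Menger's theorem to $Q^*$ without its last vertex, and add that vertex to the separator. This gives a set $S(Q)$ of at most $3m$ vertices that meets every path from $Q^*$ to $T$.

Choose legs $Q_1,\dots,Q_m$ with lengths in $a+H$ in turn, so that $Q_j$ avoids $S(Q_i)$ and the first vertex of $Q_i$ for all $i<j$. If this is impossible, then at most $(m-1)(3m+1)\le3m^2$ vertices meet all such legs. Otherwise $Q_j$ avoids $Q_i^*$ for $i<j$, so $Q_1^*,\dots,Q_m^*$ are disjoint.

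Let $G'$ arise from $G-A$ by deleting the $m$ heads. We claim that $G'$ has $m$ disjoint paths from $\{x(Q_1),\dots,x(Q_m)\}$ to $T$. Indeed, let $S$ be any set of fewer than $m$ vertices of $G'$. Some $Q_i^*$ avoids $S$, and its part from $x(Q_i)$ onwards lies in $G'-S$. Either this part reaches $T$, or there are $3m$ disjoint paths from $Q_i^*$ to $T$. In the latter case at most $2m$ of them meet a head, by \ref{hb}, so one of them lies in $G'-S$. In both cases $G'-S$ connects $x(Q_i)$ to $T$, and the claim follows from Menger's theorem.

Prefix to the path starting at $x(Q_i)$ the part of $Q_i$ up to $x(Q_i)$. This gives $m$ disjoint legs, and by \ref{ha} their lengths lie in $a+H$.
\end{proof}

\begin{lemma}\label{lem:duality}
For every $t\geq1$ there is $z=z(n,t)$ such that, for all $G$ and $T$, there are a set $Z$ of at most $z$ vertices and sets $B,D\subseteq\G$ with the following properties, where $H=\gen D$.
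\begin{enumerate}[label=(\roman*)]
\item\label{pack} $G$ has a linkage, with no internal vertex in $T$, that consists of $t$ legs of length $b$ for each $b\in B$ and $t$ handles of length $g$ for each $g\in D$.
\item\label{cover} In $G-Z$, the set $T$ is $H$-balanced and every leg has length in $B+H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=2^n+n$, $m=5^qnt$, $\xi=50m^4$ and $z=2n\xi$. Choose a minimal subgroup $H$ for which there is a set $Z_0$ of at most $(n-|H|)\xi$ vertices such that $T$ is $H$-balanced in $G_0:=G-Z_0$. Such a subgroup exists, since $\G$ qualifies. By minimality and Theorem \ref{thm:wollan}, for each proper subgroup $K$ of $H$ the graph $G_0$ has $m$ disjoint handles with lengths outside $K$.

Call a coset of $H$ \emph{abundant} if $G_0$ has $m$ disjoint legs with lengths in it. For each other coset, Lemma \ref{lem:legs} gives at most $\xi$ vertices meeting all legs of $G_0$ with lengths in that coset. Add these vertices to $Z_0$ to obtain $Z$. Then $|Z|\le z$.

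We now have at most $q$ \emph{types} of paths in $G_0$: handles with length outside $K$, for each proper subgroup $K$ of $H$, and legs with length in a given abundant coset. We construct, for $i=1,2,\dots$, a single linkage with $m_i:=5^{q-i}nt$ paths of each of the first $i$ types. In step $i$, let $\mcj$ consist of the paths of the previous linkage with their ends in $A$ deleted. Lemma \ref{lem:reroute} gives $m_i$ disjoint paths of the $i$th type that meet at most $3m_i$ members of $\mcj$. They contain at most $m_i$ vertices of $A$, so they meet at most $4m_i$ of the previous paths. Each earlier type had $5m_i$ paths, so at least $m_i$ of them can be kept.

In the end we have at least $nt$ paths of each type. Shorten each handle to a $T$-path of the same type. Cut each leg at its first vertex in $T$, which preserves its coset. For each type, keep $t$ paths of equal length, and let $D$ and $B$ be the resulting sets of handle lengths and leg lengths. This gives \ref{pack}. The set $D$ lies in $H$ but in no proper subgroup of $H$, so $\gen D=H$. Since $B$ meets every abundant coset, \ref{cover} holds too.
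\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:proof}

Take $z=z(n,t)$ from Lemma \ref{lem:duality}, and put
\[
r=3(5z+3),\qquad s=5(2z+1)2^n.
\]
Take $p$ from Lemma \ref{lem:regular} for depth $r$ and $rs$ columns, and take $\theta\geq p$ from Theorem \ref{thm:grid}. Define $f(1)=0$ and $f(k)=2f(k-1)+3\theta+4$. We use induction on $k$, the case $k=1$ being trivial. Suppose that $k\ge2$ and that $G$ has none of the three outcomes.

\subsection{The tangle}
Call $X\subseteq V(G)\setminus A$ \emph{rich} if $G[A\cup X]$ contains an allowable path. Let $(X,Y)$ be a separation of $G-A$ of order less than $\theta$. Every allowable path that avoids $X\cap Y$ has its interior in $X\setminus Y$ or in $Y\setminus X$. Such a path exists, so one side is rich.

Suppose that both sides are rich, as witnessed by $P_X$ and $P_Y$. Neither $G[A\cup(X\setminus Y)]-V(P_Y)$ nor $G[A\cup(Y\setminus X)]-V(P_X)$ has $k-1$ disjoint allowable paths. By induction, each has a hitting set of size at most $f(k-1)$. Adding $X\cap Y$ and the ends of $P_X$ and $P_Y$ gives a hitting set for $G$ of size at most $f(k)$, a contradiction.

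Let $\mct$ consist of those separations $(X,Y)$ of $G-A$ of order less than $\theta$ for which $X$ is not rich. Given three members $(X_i,Y_i)$, some allowable path avoids all the sets $X_i\cap Y_i$. Its interior is nonempty and avoids $X_1\cup X_2\cup X_3$. Hence $\mct$ is a tangle. By Theorem \ref{thm:grid} and Lemma \ref{lem:regular}, $G-A$ contains a regular mesh of depth $r$ with $rs$ columns such that:
\begin{enumerate}[label=(T)]
\item\label{tangle} if $(X,Y)$ is a separation of $G-A$ of order at most $5z+2$ and $X$ is rich, then every column avoiding $X\cap Y$ lies in $X\setminus Y$.
\end{enumerate}

\subsection{Five boxes}
Split the columns into $s$ blocks of $r$ consecutive columns, giving disjoint boxes $(U_j,T_j)$ for $j\in[s]$. Apply Lemma \ref{lem:duality} to $T_j$ in the graph
\[
G_j:=G-(V(U_j)\setminus T_j),
\]
obtaining $Z_j$, $B_j$ and $D_j$. The linkage from Lemma \ref{lem:duality}\ref{pack} meets $U_j$ only in ends of its paths. It therefore suffices to find an index $j$ and $a,b\in B_j$ such that $a+b+\gen{D_j}$ meets $\Lambda$.

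Draw an arc from $i$ to $j\neq i$ if $Z_i$ meets $U_j$. All outdegrees are at most $z$, so the underlying graph is $2z$-degenerate and has a proper colouring with $2z+1$ colours. By the choice of $s$, five indices have the same colour and the same subgroup $\gen{D_j}=:H$. Say they are $1,\dots,5$, and put $Z=Z_1\cup\dots\cup Z_5$. Then $|Z|\leq5z$. For $j\in[5]$ the set $Z$ meets $U_j$ only in $T_j$, so $U_j-Z$ is connected.

Each block splits into $5z+3$ triples of consecutive columns. So for each $i\in[5]$, block $i$ has three columns $C_{c-1},C_c,C_{c+1}$ such that $Z$ avoids them and also the path $w_{c-1}R_0w_{c+1}$. Let $v_i=w_c$, and put $N=\{v_1,\dots,v_5\}$.

\begin{claim}\label{claim:local}
Let $j\in[5]$. In $G_j-Z$, the set $N$ is $H$-balanced and every leg to $N$ has length in $B_j+H$.
\end{claim}
\begin{proof}
Both statements hold for $T_j$ in place of $N$, by Lemma \ref{lem:duality}\ref{cover}, and $v_j\in T_j$. We add the other four vertices $v_i$ to $T_j$ one at a time, using Lemma \ref{lem:fan}. For this it suffices to find, in $G_j-Z-A$, a fan from $v_i$ to $T_j$ and a path from $v_i$ to $T_j$ with length in $H$.

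Write $v_i=w_c$. Consider three paths from $v_i$: one follows $C_c$ back to its first vertex, and the other two follow $R_0$ to $w_{c\pm1}$ and then $C_{c\pm1}$ back to its first vertex. They are disjoint apart from $v_i$, and each meets all rows of negative index. Let $S$ be any set of at most two vertices other than $v_i$. One of the three paths avoids $S$. As $r>5z+2$, some row of negative index and some column of block $j$ avoid $S\cup Z$. Following this path, row and column, we reach $T_j$ within $G_j-Z-A-S$. By Menger's theorem, the fan exists.

Next, take a row $R_\ell$ with $\ell<0$ and two columns of block $j$, all avoiding $Z$. The link of their two terminals at level $\ell$ is a handle on $T_j$ in $G_j-Z$, so its length lies in $H$. The link at level $\ell$ from $v_i$ to one of these terminals also lies in $G_j-Z-A$, and by regularity it has the same length.
\end{proof}

Let $\mcj=\{U_j-Z:j\in[5]\}$. Its members are disjoint and connected, and each meets $N$. A path in $G-Z$ that avoids $U_j-Z$ lies in $G_j-Z$.

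\begin{claim}\label{claim:global}
The set $N$ is $H$-balanced in $G-Z$.
\end{claim}
\begin{proof}
Otherwise, Lemma \ref{lem:reroute}\eqref{rr1} gives a handle on $N$ in $G-Z$ with length outside $H$ that meets at most three members of $\mcj$. It lies in some $G_j-Z$, contrary to Claim \ref{claim:local}.
\end{proof}

\subsection{Splitting an allowable path}
Since $|Z|\le f(k)$, there is an allowable path $P$ in $G-Z$. The graph $G-Z-A$ has three disjoint paths from $V(P)\setminus A$ to $N$. If not, Menger's theorem gives a separation $(X,Y)$ of $G-A$ with $V(P)\setminus A\subseteq X$, $N\subseteq Y$ and $|(X\cap Y)\setminus Z|\le2$. Then $X$ is rich. The five columns through $N$ avoid $Z$, so one of them avoids $X\cap Y$. This column meets $Y$, contrary to \ref{tangle}.

Choose three such paths $L_1,L_2,L_3$ that meet $P$ only in their first vertices $x_1,x_2,x_3$, numbered along $P$. For $i<j$, let $P_{ij}=L_i\cup x_iPx_j\cup L_j$. These are handles on $N$, so Claim \ref{claim:global} gives
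\[
2\g(L_2)=\g(P_{12})+\g(P_{23})-\g(P_{13})\in H.
\]
Cut $P$ at $x_2$ and extend both parts by $L_2$. We obtain two legs $Q_1,Q_2$ to $N$ in $G-Z$ with
\[
\g(Q_1)+\g(Q_2)=\g(P)+2\g(L_2)\in\g(P)+H.
\]
By Claim \ref{claim:global} and Lemma \ref{lem:reroute}\eqref{rr2}, each of them is congruent modulo $H$ to a leg to $N$ in $G-Z$ that meets at most two members of $\mcj$. Some member $U_j-Z$ is avoided by both new legs, so both lie in $G_j-Z$. By Claim \ref{claim:local}, there are $a,b\in B_j$ with $\g(Q_1)\in a+H$ and $\g(Q_2)\in b+H$. Thus $a+b+\gen{D_j}$ contains $\g(P)\in\Lambda$, and $G$ has a $t$-ribboned box. This contradiction proves Theorem \ref{thm:structure}. \qed

\begin{thebibliography}{99}

\bibitem{BHJ}
H.~Bruhn, M.~Heinlein and F.~Joos,
Frames, $A$-paths, and the Erd\H{o}s--P\'osa property,
\emph{SIAM J. Discrete Math.} 32 (2018), 1246--1260.

\bibitem{BJU}
H.~Bruhn, F.~Joos and A.~Ulmer,
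Connecting vertex sets to walls,
arXiv:2606.23121, 2026.

\bibitem{BU}
H.~Bruhn and A.~Ulmer,
Packing $A$-paths of length zero modulo four,
\emph{European J. Combin.} 99 (2022), 103422.

\bibitem{Chekan}
V.~Chekan, C.~Geniet, M.~Hatzel, M.~Pilipczuk, M.~Soko{\l}owski, M.~T.~Seweryn and M.~Witkowski,
Half-integral Erd\H{o}s--P\'osa property for non-null $S$--$T$ paths,
arXiv:2408.16344, 2024.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa,
On independent circuits contained in a graph,
\emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{Gallai}
T.~Gallai,
Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen,
\emph{Acta Math. Acad. Sci. Hungar.} 12 (1961), 131--173.

\bibitem{GHKKO}
J.~P.~Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon and S.~Oum,
A unified half-integral Erd\H{o}s--P\'osa theorem for cycles in graphs labelled by multiple abelian groups,
\emph{J. London Math. Soc.} 109 (2024), e12858.

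\bibitem{GHKOY}
J.~P.~Gollin, K.~Hendrey, O.~Kwon, S.~Oum and Y.~Yoo,
A unified Erd\H{o}s--P\'osa theorem for cycles in graphs labelled by multiple abelian groups,
\emph{Math. Ann.} 393 (2025), 2507--2559.

\bibitem{KY}
O.~Kwon and Y.~Yoo,
Erd\H{o}s--P\'osa property of $A$-paths in unoriented group-labelled graphs,
\emph{Combinatorica} 46 (2026), Article 9. Statement numbers refer to arXiv:2411.05372.

\bibitem{Marx}
D.~Marx,
Parameterized graph separation problems,
\emph{Theoret. Comput. Sci.} 351 (2006), 394--406.

\bibitem{Reed}
B.~Reed,
Mangoes and blueberries,
\emph{Combinatorica} 19 (1999), 267--296.

\bibitem{RST}
N.~Robertson, P.~Seymour and R.~Thomas,
Quickly excluding a planar graph,
\emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{TYpaths}
R.~Thomas and Y.~Yoo,
Packing $A$-paths of length zero modulo a prime,
\emph{J. Combin. Theory Ser. B} 160 (2023), 114--143.

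\bibitem{TYcycles}
R.~Thomas and Y.~Yoo,
Packing cycles in undirected group-labelled graphs,
\emph{J. Combin. Theory Ser. B} 161 (2023), 228--267.

\bibitem{Thomassen}
C.~Thomassen,
On the presence of disjoint subgraphs of a specified type,
\emph{J. Graph Theory} 12 (1988), 101--111.

\bibitem{Wollan}
P.~Wollan,
Packing non-zero $A$-paths in an undirected model of group labeled graphs,
\emph{J. Combin. Theory Ser. B} 100 (2010), 141--150.

\end{thebibliography}

\end{document}
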